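\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\alp{\alpha} \def\bet{\beta} \def\gam{\gamma} \def\lam{\lambda}
\def\eps{\varepsilon} \def\le{\leqslant} \def\ge{\geqslant}
\def\d{\,{\rm d}}
\def\bR{\mathbb R} \def\bZ{\mathbb Z} \def\bN{\mathbb N}
\def\bx{\mathbf x} \def\by{\mathbf y} \def\be{\mathbf e}
\def\bgam{\boldsymbol{\gamma}}
\def\fF{\mathfrak F} \def\fJ{\mathfrak J}
\def\fM{\mathfrak M} \def\fm{\mathfrak m}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{A short treatment of Waring's problem with shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow bounded the number $s$ of shifted powers $(x_i-\mu_i)^k$, with $\mu_1$
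irrational, that are needed to approximate every large real number to a
prescribed accuracy. We give a short proof of his theorem, with smaller bounds
for every $k \ge 4$. The argument rests on one dichotomy for smoothed Weyl sums.
It also covers sums of general polynomials of degree $k$, and yields the
asymptotic formula for shifted powers as soon as $s \ge k^2$.
\end{abstract}
\maketitle

\section{Introduction}

Waring's problem asks for the representation of large integers as sums of $k$th
powers. Chow \cite{Cho2015,Cho2016} proposed a version over the reals, in which
one fixes $\mu_1,\ldots,\mu_s \in \bR$, with $\mu_1$ irrational, and studies
\[
\fF(\bx) = (x_1-\mu_1)^k + \ldots + (x_s-\mu_s)^k .
\]
Given $\eta>0$, write $N(\tau)$ for the number of $\bx \in \bZ^s$ with
\[
|\fF(\bx)-\tau| < \eta, \qquad x_i > \mu_i \quad (1 \le i \le s).
\]

\begin{defn}
We denote by $s_1(k)$ the smallest integer such that, for all $s \ge s_1(k)$ and
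all $\mu_1,\ldots,\mu_s,\eta$ as above, one has $N(\tau)>0$ for every
sufficiently large real $\tau$.
\end{defn}

The main theorem of \cite{Cho2016} asserts that
\begin{equation} \label{old}
s_1(k) < 4k\log k + (2+2\log 2)k - 3 \qquad (k \ge 4),
\end{equation}
and that $s_1(k) \le C_1(k)$ for $4 \le k \le 12$, with $C_1(k)$ as in
Table~\ref{table1}. Our aim is a simpler proof. It gives somewhat more.

\begin{thm} \label{s1bounds}
If $k \ge 3$, then
\[
s_1(k) \le k^2 \qquad \text{and} \qquad s_1(k) < 4k\log k + (2-2\log 2)k .
\]
\end{thm}

This contains \eqref{old}, because $4k \log 2 > 3$, and it contains all of the
tabulated bounds.

\begin{table}[ht]
\caption{Bounds for $s_1(k)$ in small degrees.}
\label{table1}
\begin{tabular}{|r|ccccccccc|}
\hline
$k$ & 4&5&6&7&8&9&10&11&12 \\ \hline
$C_1(k)$ & 16&27&38&51&70&87&104&120&135 \\ \hline
Theorem \ref{s1bounds} & 16&25&36&49&64&81&98&112&126 \\ \hline
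\end{tabular}
\end{table}

The other two principal results of \cite{Cho2016} need only a paragraph each.
The first is an asymptotic formula. For $k \ge 4$, Chow obtained this when
$s \ge 2k^2-2k+3$, and Biggs \cite{Big2018} when $s \ge k^2+(3k-1)/4$.

\begin{thm} \label{asymptotic}
If $k \ge 3$ and $s \ge k^2$ then, as $\tau \to \infty$,
\[
N(\tau) \sim 2\eta\, \Gamma(1+1/k)^s \Gamma(s/k)^{-1} \tau^{s/k-1}.
\]
\end{thm}

The second concerns general polynomials, a setting due to Freeman
\cite{Fre2003}.

\begin{defn}
Consider $H(\bx) = h_1(x_1)+\ldots+h_s(x_s)$, where each $h_i \in \bR[x]$ has
degree $k$. The \emph{irrationality condition} holds for $h_1,\ldots,h_s$ if,
among the coefficients of their non-constant terms, some two have irrational
ratio. We call $H$ \emph{indefinite} unless $k$ is even and the leading
coefficients share a sign. We denote by $s_0(k)$ the smallest integer such that
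$H(\bZ^s)$ is dense in $\bR$ whenever $s \ge s_0(k)$, the irrationality
condition holds and $H$ is indefinite.
\end{defn}

\begin{thm} \label{s0bounds}
Theorem \ref{s1bounds} remains true with $s_0(k)$ in place of $s_1(k)$.
\end{thm}

Our strategy is the following. Take a Weyl sum of length $P$ with phase
$\phi(x)$, and compare the translates $\phi(x+y)$, for $y \le P$. If their
coefficient vectors are well spaced modulo one, then the large sieve saves a
full factor of $P$, both pointwise and in mean. If two of them are close, then
all of the coefficients of $\phi$ are near rationals with a common denominator
$q \ll P$, and Poisson summation gives a bound of major arc type. With a smooth
weight this bound has no error term, so no intermediate range is left over. One
application of H\"older's inequality then handles $k^2$ variables, which is
enough for $k \le 10$. For larger $k$ we use instead the diminishing ranges of
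Hardy and Littlewood \cite{HL1925}, in their plainest form. Finally, our kernel
has compact support. Irrationality is then needed only near finitely many fixed
points, where Weyl's equidistribution theorem applies.

Several parts of \cite{Cho2016} thereby disappear. The table was obtained there
from slowly diminishing ranges, which call for an inductive differencing
argument, two stratifications of the major arcs, a numerical test of exponents
at each step, and separate attention to $k=4$. None of this is needed here. Nor
do we use Freeman's minor arc lemmas, trivial arcs, or the theorems of Baker and
Wooley on large Weyl sums.

As in \cite{Cho2016}, the one deep input is Vinogradov's mean value theorem. We
take it in its sharp form \cite{BDG2016,Woo2016}, which postdates Chow's work
and now has a short proof \cite{GLYZ2021}. This update does not by itself
account for the simplification: with the same input, the result of
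\cite{Big2018} requires $19$, $29$, $41$ and $54$ variables for $k=4,5,6,7$, in
each case more than $C_1(k)$.

The ingredients have the following sources. Combining translates with the large
sieve is a standard form of Vinogradov's method \cite[Chapter~5]{Vau1997}, and
Baker \cite[Chapter~4]{Bak1986} uses that method to approximate all coefficients
simultaneously. Wooley \cite{Woo2012} discovered that translation saves a factor
of $P$ in minor arc mean values of $k$th powers. The work closest to ours is
that of Biggs \cite{Big2018}, who carried this idea over to shifted powers and
interpolated with the second moment, as we do. Her arcs are defined by the
leading coefficient alone, and she works with a saving of $P^{1/4}$. Chen, Miao,
Yuan and Zhao \cite{CMYZ2026} pair Wooley's argument with smooth weights and
Poisson summation for $q \ll P$, in a study of maximal functions with phase
$\alp_k x^k+\alp_1 x$. Test functions with compactly supported Fourier transform
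are familiar from local limit theorems \cite[Chapter~10]{Bre1968}. For the
classical Waring problem, a bound linear in $k$ has recently been given by Chow
and Dietmann \cite{CD2026}; we make no such claim for shifted powers.

In \S\ref{prelim} we prove the dichotomy, together with an elementary second
moment estimate. In \S\ref{AF} we deduce a weighted asymptotic formula, and in
\S\ref{weights} we read off the three theorems.

Throughout, $k \ge 3$ is fixed, $\lam = 1-1/k$, and $P$ is a large real number.
Estimates involving $\eps$ hold for each small $\eps>0$. We write
$e(z) = e^{2\pi i z}$ and $\sinc z = (\sin z)/z$, and $\|z\|$ is the distance
from $z$ to $\bZ$. A \emph{weight} is a non-negative smooth function on $\bR$
with compact support. Implied constants may depend on $k$, $s$, $\eps$, and on
whichever weights, polynomials and kernels have been fixed.

\section{Preliminaries} \label{prelim}

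Theorems \ref{s1bounds} and \ref{s0bounds} rely on the following five published
results.

\smallskip
\noindent\emph{Vinogradov's mean value theorem} \cite{BDG2016,Woo2016}. For
$d \ge 2$ and $X \ge 1$,
\begin{equation} \label{VMVT}
\int_{[0,1]^d} \Bigl| \sum_{|x| \le X} e(\gam_1 x+\ldots+\gam_d x^d)
\Bigr|^{d(d+1)} \d\bgam \ll_{d,\eps} X^{d(d+1)/2+\eps}.
\end{equation}

\noindent\emph{The large sieve} \cite[Lemma 5.3]{Vau1997}. Let
$N_1,\ldots,N_d \ge 1$, and let $T(\bgam)$ be a trigonometric polynomial on
$\bR^d/\bZ^d$ of degree $O(N_j)$ in $\gam_j$. Suppose that any two distinct
points $\bgam,\bgam'$ of a set $\mathcal G$ satisfy
$\|\gam_j-\gam_j'\| \ge 1/N_j$ for some $j$. Then
\begin{equation} \label{LS}
\sum_{\bgam \in \mathcal G} |T(\bgam)|^2
\ll N_1 \cdots N_d \int_{[0,1]^d} |T(\bgam)|^2 \d\bgam .
\end{equation}

\noindent\emph{Hua's bound} \cite[Theorem 7.1]{Vau1997}. If
$(q,a_1,\ldots,a_k)=1$, then
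\begin{equation} \label{Hua}
q^{-1} \sum_{x=1}^q e\bigl((a_1x+\ldots+a_kx^k)/q\bigr) \ll q^{\eps-1/k}.
\end{equation}

\noindent\emph{Van der Corput's lemma} \cite[Chapter VIII, \S1.2]{Ste1993}. If
$w$ is a weight, and $\psi$ is a real polynomial of degree at most $k$ in which
$u^k$ has coefficient $\bet$, then
\begin{equation} \label{vdC}
\int_\bR w(u) e(\psi(u)) \d u
\ll_k (1+|\bet|)^{-1/k} \int_\bR \bigl(w(u)+|w'(u)|\bigr) \d u .
\end{equation}

\noindent\emph{Weyl's theorem} \cite{Wey1916}. If a non-constant term of a fixed
real polynomial $\phi$ has an irrational coefficient, then
$\sum_{1 \le x \le X} e(\phi(x)) = o(X)$.

\smallskip
Here is the dichotomy.

\begin{lemma} \label{dichotomy}
Fix a weight $w$. There is a continuous function $\Theta = \Theta_P \ge 0$ of
period one, with
\begin{equation} \label{Theta}
\sup_\alp \Theta(\alp) \ll P^{\eps-1/(k(k-1))}, \qquad
\int_0^1 \Theta(\alp)^{k(k+1)} \d\alp \ll P^{\eps-k-1},
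\end{equation}
such that for every real polynomial $\phi(x)=\alp_kx^k+\ldots+\alp_0$ the sum
\[
g = P^{-1} \sum_{x \in \bZ} w(x/P) e(\phi(x))
\]
satisfies either $|g| \le \Theta(\alp_k)$, or
\begin{equation} \label{major}
g \ll r^{\eps-1/k} \bigl(1+P^k|\alp_k-b/r|\bigr)^{-1/k}
\end{equation}
for some $b \in \bZ$ and $r \in \bN$ with $|\alp_k-b/r| \le 1$. The implied
constants are independent of $\phi$.
\end{lemma}

\begin{proof}
We may take $\alp_0=0$. For integers $1 \le y \le P$, let $\gam_j(y)$ be the
coefficient of $x^j$ in $\phi(x+y)$, and put
$\bgam(y) = (\gam_1(y),\ldots,\gam_{k-1}(y))$.

\smallskip
\emph{Case 1: whenever $y \ne z$, we have $\|\gam_j(y)-\gam_j(z)\| \ge P^{-j}$
for some $1 \le j \le k-1$.} Fix $C$ such that $w$ is supported in $[1-C,C-1]$,
and put
\[
f(\bgam,\alp) = P^{-1} \sum_{|x| \le CP}
e(\gam_1x+\ldots+\gam_{k-1}x^{k-1}+\alp x^k).
\]
For even $m \ge 2$, write
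\[
W_m(\alp) = P^{k(k-1)/2} \int_{[0,1]^{k-1}} |f(\bgam,\alp)|^m \d\bgam .
\]
Replace $x$ by $x+y$ in the definition of $g$, after which only $|x| \le CP$
contribute, and insert $w(u) = \int_\bR \widehat w(\theta)e(\theta u)\d\theta$.
As $\widehat w$ is integrable, H\"older's inequality gives
\[
|g|^m \ll_m \int_\bR |\widehat w(\theta)| \,
|f(\bgam(y)+\theta P^{-1}\be_1, \alp_k)|^m \d\theta \qquad (1 \le y \le P),
\]
where $\be_1=(1,0,\ldots,0)$. Sum over $y$, and for each $\theta$ apply
\eqref{LS} with $T = f(\cdot,\alp_k)^{m/2}$ and $N_j=P^j$. This yields
$P|g|^m \ll_m W_m(\alp_k)$. Hence $|g| \le \Theta(\alp_k)$, where $\Theta(\alp)$
is a suitable constant multiple of
\[
\min_{m \in \{k(k-1),\,k(k+1)\}} \bigl(P^{-1}W_m(\alp)\bigr)^{1/m}.
\]
By orthogonality, $W_m$ is a trigonometric polynomial with non-negative
coefficients. The cases $d=k-1$ and $d=k$ of \eqref{VMVT} therefore give
\[
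W_{k(k-1)}(\alp) \le W_{k(k-1)}(0) \ll P^\eps, \qquad
\int_0^1 W_{k(k+1)}(\alp) \d\alp \ll P^{\eps-k},
\]
and \eqref{Theta} follows.

\smallskip
\emph{Case 2: there exist $y>z$ with $\|\gam_j(y)-\gam_j(z)\| < P^{-j}$ for all
$1 \le j \le k-1$.} Put $D=y-z$. For $2 \le i \le k$, the binomial theorem gives
\begin{equation} \label{triangular}
\gam_{i-1}(y)-\gam_{i-1}(z) = iD\alp_i + \sum_{i<l\le k} b_{il}D\alp_l,
\end{equation}
where $b_{il} = \binom{l}{i-1}(y^{l-i+1}-z^{l-i+1})/D$ is an integer of size
$O(P^{l-i})$. Let $M_i = k!/(i-1)!$. We claim that
$\|M_iD\alp_i\| \ll P^{1-i}$ for $2 \le i \le k$, and argue by downward
induction. Multiply \eqref{triangular} by $M_{i+1}$, which is divisible by $M_l$
for each $l>i$. The left side is then within $O(P^{1-i})$ of an integer, and the
term with index $l$ is within $O(P^{l-i}P^{1-l})$ of an integer. As
$iM_{i+1}=M_i$, the claim follows.

Thus, with $q=k!D \ll P$, and with $a_i$ an integer nearest to $q\alp_i$, we
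have $q\alp_i-a_i \ll P^{1-i}$ for $1 \le i \le k$, the case $i=1$ being
trivial. Write
\[
L = P/q, \qquad A(x) = \sum_{i=1}^k a_ix^i, \qquad
\chi(u) = \sum_{i=1}^k (q\alp_i-a_i)P^{i-1}u^i .
\]
Then $L \gg 1$, the coefficients of $\chi$ are $O(1)$, and
$\phi(x) = A(x)/q + L\chi(x/P)$. Poisson summation in each residue class modulo
$q$ gives $g = \sum_{\ell \in \bZ} S_\ell I_\ell$, where
\[
S_\ell = q^{-1}\sum_{x=1}^q e\Bigl(\frac{A(x)+\ell x}{q}\Bigr), \qquad
I_\ell = \int_\bR w(u) e\bigl(L(\chi(u)-\ell u)\bigr) \d u .
\]
Let $b/r$ be $a_k/q$ in lowest terms, so that $|\alp_k-b/r| \le 1$. Cancelling
common factors in $S_\ell$ leaves a modulus divisible by $r$, so \eqref{Hua}
gives $S_\ell \ll r^{\eps-1/k}$, uniformly in $\ell$.

In the phase of $I_\ell$, the coefficient of $u^k$ is $\bet=P^k(\alp_k-b/r)$,
and $1+|\bet| \ll L$. Choose a constant $C' \ge 1$ with $|\chi'| \le C'/2$ on
the support of $w$. For $|\ell| \le C'$ we use \eqref{vdC}. For $|\ell|>C'$ we
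have $|\chi'-\ell| \ge |\ell|/2$, and two integrations by parts give
$I_\ell \ll (L\ell)^{-2}$. Hence
\[
\sum_{\ell \in \bZ} |I_\ell| \ll (1+|\bet|)^{-1/k} + L^{-2}
\ll (1+|\bet|)^{-1/k},
\]
which proves \eqref{major}.
\end{proof}

The only other estimate that we need is a second moment.

\begin{lemma} \label{second}
Fix $B>0$, an integer $t \ge 0$, real polynomials $\phi_0,\ldots,\phi_t$ of
degree $k$, and weights $w_0,\ldots,w_t$. If $t \ge 1$, assume that the weights
vanish near $0$. Put $X_j=P^{\lam^j}$. Then
\[
\int_{-B}^B \prod_{j=0}^t \Bigl| X_j^{-1}\sum_{x \in \bZ}
w_j(x/X_j)e(\alp\phi_j(x)) \Bigr|^2 \d\alp
\ll (X_0\cdots X_t)^{-1} = P^{-k+(k-1)\lam^t}.
\]
\end{lemma}

\begin{proof}
Let $\bx = (x_0,\ldots,x_t)$ run over the $O(X_0\cdots X_t)$ integer vectors
with $\prod_j w_j(x_j/X_j) \ne 0$, and put $V(\bx)=\sum_j\phi_j(x_j)$. We claim
that any unit interval contains $V(\bx)$ for only $O(1)$ vectors $\bx$. For
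$t=0$ this holds because $|\phi_0'| \ge 1$ outside a bounded interval. For
$t \ge 1$, suppose that $x_0,\ldots,x_{j-1}$ have been chosen. Since
$X_{j+1}^k=X_j^{k-1}$, the value $\phi_j(x_j)$ is confined to an interval of
length $O(X_j^{k-1})$. On each of the two ranges $\pm x_j \asymp X_j$ we have
$|\phi_j'| \gg X_j^{k-1}$, so there are $O(1)$ choices for $x_j$. This proves
the claim.

Now majorise the indicator function of $[-B,B]$ by a multiple of
$\exp(-\pi\alp^2)$, and expand the square. The integral is
\[
\ll (X_0\cdots X_t)^{-2} \sum_{\bx,\by} \exp\bigl(-\pi(V(\bx)-V(\by))^2\bigr)
\ll (X_0\cdots X_t)^{-1}. \qedhere
\]
\end{proof}

\section{A weighted asymptotic formula} \label{AF}

Let $s=n+2t$. Fix weights $w_1,\ldots,w_s$, and real polynomials
$h_1,\ldots,h_s$ of degree $k$ with leading coefficients $c_1,\ldots,c_s$. We
work in either of two situations:
\begin{itemize}
\item[(A)] $n \ge k^2$ and $t=0$;
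\item[(B)] $n \ge 2k+2$ and $t = \lceil k\log((k-1)^2/2) \rceil$, and every
$w_i$ vanishes near $0$.
\end{itemize}
In both, $n \ge 2k+1$. Put
\[
P_i=P \quad (1 \le i \le n), \qquad
P_{n+j}=P_{n+t+j}=P^{\lam^j} \quad (1 \le j \le t).
\]
Fix $\rho \in \bR$, write $v_i(\bet)=\int_\bR w_i(u)e(\bet c_iu^k)\d u$, and
define
\[
\fJ = \Bigl(\prod_{i>n} v_i(0)\Bigr)
\int_\bR v_1(\bet)\cdots v_n(\bet)e(-\bet\rho)\d\bet .
\]
By \eqref{vdC}, the integrand is $O((1+|\bet|)^{-2})$.

\begin{thm} \label{weighted}
Assume \textup{(A)} or \textup{(B)}, and let $h_1,\ldots,h_n$ satisfy the
irrationality condition. Fix a continuous function $K$ of compact support, and
put $U(y)=\int_\bR K(\alp)e(\alp y)\d\alp$. Then
\begin{equation} \label{limit}
\lim_{P\to\infty} \frac{P^k}{P_1\cdots P_s} \sum_{\bx \in \bZ^s}
U\bigl(H(\bx)-\rho P^k\bigr) \prod_{i \le s} w_i(x_i/P_i) = K(0)\fJ .
\end{equation}
\end{thm}

\begin{proof}
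Let $K$ be supported in $[-B,B]$. Put
\[
g_i(\alp) = P_i^{-1}\sum_{x \in \bZ} w_i(x/P_i)e(\alp h_i(x)), \qquad
G=g_1\cdots g_s,
\]
and note that $g_i \ll 1$. The expression under the limit in \eqref{limit} is
\begin{equation} \label{integral}
P^k \int_\bR G(\alp)e(-\alp\rho P^k)K(\alp)\d\alp .
\end{equation}
Write $F_1=g_{n+1}\cdots g_{n+t}$ and $F_2=g_{n+t+1}\cdots g_s$, empty products
being $1$.

\smallskip
\emph{The minor arcs.} For $i \le n$, let $\Theta_i$ be the function that
Lemma~\ref{dichotomy} attaches to $w_i$, and put
\[
\fm_i = \{\alp \in [-B,B] : |g_i(\alp)| \le \Theta_i(c_i\alp)\}.
\]
We show that
\begin{equation} \label{minor}
\int_{\fm_i} |g_i^nF_1F_2| \d\alp = o(P^{-k}).
\end{equation}
In situation (A), put $p = 2/k + \lam k(k+1) = k^2-1+2/k$. By H\"older's
inequality, Lemma~\ref{second} and the second bound in \eqref{Theta},
\[
\int_{\fm_i}|g_i|^p \d\alp
\le \Bigl(\int_{-B}^B |g_i|^2\d\alp\Bigr)^{1/k}
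\Bigl(\int_{-B}^B \Theta_i(c_i\alp)^{k(k+1)}\d\alp\Bigr)^{\lam}
\ll P^{\eps-1/k-\lam(k+1)} = P^{\eps-k}.
\]
As $n>p$, the first bound in \eqref{Theta} now gives \eqref{minor}.

In situation (B), that same bound gives $|g_i|^{n-2} \ll P^{\eps-2/(k-1)}$ on
$\fm_i$. Using $|F_1F_2| \le |F_1|^2+|F_2|^2$, and applying Lemma~\ref{second}
to $g_iF_1$ and $g_iF_2$, we obtain
\[
\int_{\fm_i} |g_i^nF_1F_2| \d\alp \ll P^{\eps-2/(k-1)-k+(k-1)\lam^t}.
\]
Since $\lam^t < e^{-t/k} \le 2/(k-1)^2$, we again have \eqref{minor}.

\smallskip
\emph{Reduction to finitely many arcs.} Given $\alp \in [-B,B]$, choose
$i \le n$ with $|g_i(\alp)|$ maximal, so that $|G| \le |g_i^nF_1F_2|$ at $\alp$.
If $\alp \notin \fm_i$, then \eqref{major} applies to $g_i(\alp)$, with
$\alp_k=c_i\alp$. As $n \ge 2k+1$, it gives
\begin{equation} \label{peak}
G(\alp) \ll r^{-2-\kappa}\bigl(1+P^k|\alp-b/(rc_i)|\bigr)^{-2},
\qquad \kappa = 1/(2k),
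\end{equation}
for some $r \in \bN$ and some integer $b$ with $|b| \le (B|c_i|+1)r$.

Fix $Q \ge 1$. Let $\Xi$ be the set of all numbers $b/(rc_i)$ with $i \le n$,
$r \le Q$ and $|b| \le (B|c_i|+1)r$. This set is finite, contains $0$, and does
not depend on $P$. Let $\fM$ be the union of the arcs $|\alp-\xi| \le QP^{-k}$
over $\xi \in \Xi$; these are disjoint once $P$ is large. Integrate the right
side of \eqref{peak} over $\bR\setminus\fM$, and sum over $i$, $r$ and the
$O(r)$ values of $b$. Together with \eqref{minor}, this gives
\begin{equation} \label{tail}
P^k\int_{[-B,B]\setminus\fM}|G|\d\alp
\ll Q^{-1}\sum_{r \le Q}r^{-1-\kappa} + \sum_{r>Q}r^{-1-\kappa} + o(1)
\ll Q^{-\kappa}+o(1),
\end{equation}
with implied constants independent of $Q$.

\smallskip
\emph{The remaining arcs.} Write $\alp=\xi+\bet P^{-k}$, with $\xi \in \Xi$ and
$|\bet| \le Q$. Suppose first that $\xi \ne 0$. By the irrationality condition,
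there is an $i \le n$ such that a non-constant term of $\xi h_i$ has an
irrational coefficient. The function $x \mapsto w_i(x/P)e(\bet P^{-k}h_i(x))$ is
supported on $|x| \ll P$, and has total variation $O_Q(1)$. Partial summation
and Weyl's theorem, applied to $\xi h_i(\pm x)$, give $g_i(\alp)=o(1)$,
uniformly in $\bet$. So the arc about $\xi$ contributes $o(1)$ to
\eqref{integral}.

Now let $\xi=0$. Uniformly for bounded $u$, the quantity $P^{-k}h_i(P_iu)$ tends
to $c_iu^k$ if $i \le n$, and to $0$ if $i>n$. The Riemann sum
$g_i(\bet P^{-k})$ therefore tends to $v_i(\bet)$ or to $v_i(0)$ respectively,
uniformly for $|\bet| \le Q$. So this arc contributes $K(0)\fJ+O(Q^{-1})+o(1)$.

In view of \eqref{tail}, the quantity \eqref{integral} is
$K(0)\fJ+O(Q^{-\kappa})+o(1)$. Let $P \to \infty$, and then let $Q \to \infty$.
\end{proof}

\section{Choosing the weights} \label{weights}

We first arrange for both factors in $K(0)\fJ$ to be positive. Given $\eta>0$,
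take
\begin{equation} \label{Udef}
U(y) = (\eta^2-y^2)\sinc^4(Ry),
\end{equation}
where $R$ is a large constant. The Fourier transform $K_0$ of $\sinc^4(Ry)$ is a
multiple of the fourfold convolution of the indicator function of an interval,
so it has compact support and two continuous derivatives. Thus
$K=\eta^2K_0+K_0''/(4\pi^2)$ is admissible in Theorem~\ref{weighted}, and
\[
K(0) = \int_\bR U(y) \d y
= \frac{\eta^2}{R}\int_\bR \sinc^4 y \d y
- \frac1{R^3}\int_\bR y^2\sinc^4 y \d y > 0 .
\]

Suppose next that there are non-zero real numbers $u_1,\ldots,u_n$ with
\begin{equation} \label{real}
c_1u_1^k+\ldots+c_nu_n^k=\rho .
\end{equation}
Put $u_i=1$ for $i>n$. Let $w_i$ be a weight supported between $u_i/2$ and
$2u_i$, with $w_i(u_i)>0$. Substituting $y=c_iu^k$ gives
$v_i(\bet)=\int_\bR\omega_i(y)e(\bet y)\d y$, where $\omega_i$ is a weight with
$\omega_i(c_iu_i^k)>0$. By Fourier inversion and \eqref{real},
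\[
\fJ = (\omega_1*\cdots*\omega_n)(\rho)\prod_{i>n}v_i(0) > 0 .
\]

The function \eqref{Udef} is positive only when $|y|<\eta$. So if $n$ and $t$
are as in (A) or (B), if $h_1,\ldots,h_n$ satisfy the irrationality condition,
and if \eqref{real} holds, then Theorem~\ref{weighted} provides, for every large
$P$, a vector $\bx \in \bZ^s$ with
\begin{equation} \label{solution}
|H(\bx)-\rho P^k|<\eta, \qquad x_i/u_i \ge P_i/2 \quad (1 \le i \le s).
\end{equation}
We can write $s=n+2t$, with $n$ and $t$ as in (A) or (B), whenever
\[
s \ge s^* := \min\bigl(k^2,\; 2k+2+2\lceil k\log((k-1)^2/2)\rceil\bigr).
\]
Since $\log(k-1)<\log k-1/k$, we have
\[
s^* < 2k+4+4k\log(k-1)-2k\log 2 < 4k\log k+(2-2\log 2)k .
\]
For Theorems \ref{s1bounds} and \ref{s0bounds} it therefore suffices to show
that $s_1(k) \le s^*$ and $s_0(k) \le s^*$.

\subsection{The bound for $s_1(k)$}

Let $s \ge s^*$, and take $h_i(x)=(x-\mu_i)^k$, $\rho=1$ and $P=\tau^{1/k}$. The
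top two coefficients of $h_1$ are $1$ and $-k\mu_1$, so the irrationality
condition holds. We solve \eqref{real} with $u_1=\ldots=u_n=n^{-1/k}$. Every
$P_i$ tends to infinity with $\tau$, so for large $\tau$ the vector in
\eqref{solution} has $x_i>\mu_i$ for all $i$. Hence $N(\tau)>0$, and
Theorem~\ref{s1bounds} is proved.

\subsection{The bound for $s_0(k)$}

Let $s \ge s^*$, let $H$ be indefinite, and assume the irrationality condition.
Subtracting a constant from $h_1$, we need only show that $H$ takes a value in
$(-\eta,\eta)$ on $\bZ^s$. As $n \ge 4$, we may relabel so that $h_1,\ldots,h_n$
satisfy the irrationality condition and, if $k$ is even, so that
$c_1,\ldots,c_n$ include both signs. Then \eqref{real} has a solution in
non-zero reals with $\rho=0$, and \eqref{solution} proves
Theorem~\ref{s0bounds}.

\subsection{The number of solutions}

Let $n=s \ge k^2$ and $t=0$, and again take $h_i(x)=(x-\mu_i)^k$, $\rho=1$ and
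$P=\tau^{1/k}$. Let $0<\delta<1/4$. Selberg's construction
\cite[Chapter~1]{Mon1994} supplies continuous integrable functions $U_\pm$, with
compactly supported Fourier transforms, such that
\[
U_- \le 1_{(-\eta,\eta)} \le U_+, \qquad \int_\bR U_\pm(y)\d y = 2\eta\pm\delta .
\]
Choose weights $w_\pm$, each of total variation $2$, with
\[
1_{[2\delta,1-2\delta]} \le w_- \le 1_{[\delta,1-\delta]}, \qquad
1_{[-\delta,1+\delta]} \le w_+ \le 1_{[-2\delta,1+2\delta]} .
\]
For large $P$, any $\bx$ counted by $N(\tau)$ has $w_+(x_i/P)=1$ for all $i$,
while $w_-(x_i/P) \ne 0$ forces $x_i>\mu_i$. So $N(\tau)$ lies between the two
sums in \eqref{limit} formed with $(U_-,w_-)$ and with $(U_+,w_+)$. Writing
$\fJ_\pm$ for the corresponding values of $\fJ$, we obtain
\[
(2\eta-\delta)\fJ_- + o(1) \le P^{k-s}N(\tau) \le (2\eta+\delta)\fJ_+ + o(1).
\]
The bound \eqref{vdC} is uniform in $\delta$. By dominated convergence, as
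$\delta \to 0$ both of $\fJ_\pm$ tend to
\[
\int_\bR \Bigl(\int_0^1 e(\bet u^k)\d u\Bigr)^s e(-\bet)\d\bet
= \frac{\Gamma(1+1/k)^s}{\Gamma(s/k)},
\]
the singular integral of Waring's problem \cite[Chapter~4]{Dav2005}. This proves
Theorem~\ref{asymptotic}.

\end{document}
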